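\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{E}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\im}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\mathrm{di}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title{Complete Expansion for the Maximal MSE of M-estimators\\
on Shrinking and Fixed Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study location M-estimators with a bounded monotone score $\psi$ on thinned out gross
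error neighborhoods of radius $\ve$. For a smooth positive ideal density, every such $\psi$
and every $J$, we prove that
$$
\sup \MSE=\max_{\pm}\sum_{j=0}^J \frac{C_j^\pm(\ve)}{n^j}
+O\Big(\frac1{n^{J+1}}+\frac{h_n(\ve+n^{-1/2})}{n}\Big),
$$
uniformly from $\ve=0$ up to any radius below the breakdown point. The coefficients are given
by a closed formula. The number $h_n$ measures how close $\psi$ is to being lattice valued; it
eventually vanishes under Cram\'er's condition. For lattice valued $\psi$ the $h_n$-term is
evaluated to all orders. It follows that Ruckdeschel's third order expansion holds under a weak
Cram\'er condition with any exponent $p<2$, and we show that it can fail for $p=2$. At the normal
model, the best Huber estimator misses the minimax value of $n\,\MSE$ among monotone
M-estimators by the exact order $1/n$. This proves the first case of a conjecture of Ruckdeschel
and refutes the second.

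\medskip\noindent{\bf Keywords} higher order asymptotics; location M-estimator; gross error
neighborhood; weak Cram\'er condition; Sheppard's correction.\quad{\bf MSC} 62F35, 62F12
\end{abstract}

\section{Motivation/introduction}
The maximal mean squared error (MSE) of a robust estimator over a neighborhood is rarely known
in closed form. For monotone location M-estimators, the sharpest approximation we know of is
the third order expansion of Ruckdeschel \cite{Ra}. It requires a Cram\'er condition and a radius
of order $n^{-1/2}$. We determine what holds without these two restrictions, and carry the
expansion to all orders.

\subsection{Setup: one-dimensional location}
The ideal distribution $F$ has a Lebesgue density $f$, and $X\sim F$. Our estimators are
equivariant, so the true location is taken to be $0$. We write $\Phi,\varphi$ for the standard
normal c.d.f.\ and density, and $c,C$ for positive constants that may change from line to line.

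\paragraph{Neighborhoods}
We observe
\begin{equation}\label{model}
X_i=(1-U_i)X_i^{\id}+U_iX_i^{\di},\qquad i=1,\dots,n.
\end{equation}
Here the $X_i^\id$ are i.i.d.\ $F$, the $U_i$ are i.i.d.\ ${\rm Bin}(1,\ve)$, the vector $(X_i^\di)$
has an arbitrary law, and the three vectors are independent. Let $K=\sum U_i$. Following \cite{Ra},
the neighborhood $\tilde{\mathcal Q}_n(\ve)$ consists of the laws of \eqref{model} conditioned on
$K\le k_n$, with $k_n$ as in Section~\ref{thin}. The risks are
$$
\MSE_n(\ve)=\sup_{Q_n\in\tilde{\mathcal Q}_n(\ve)}\E_{Q_n}S_n^2,\qquad
R_n=n\,\MSE_n(r/\sqrt n),\quad r\ge0 .
$$

\paragraph{Known expansions}
For an influence curve $\psi$, the first order risk is $r^2\sup\psi^2+\E\psi^2$, see Rieder
\cite[Ch.~5]{Ri}. Under Cram\'er's condition on $\psi(X)$ and further regularity assumptions,
\cite[Thm.~3.5]{Ra} refines this to
\begin{equation}\label{old}
R_n=r^2\sup\psi^2+\E\psi^2+\tfrac r{\sqrt n}A_1+\tfrac1nA_2+o(n^{-1}).
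\end{equation}
The median violates Cram\'er's condition. It is treated by a separate method in \cite{Rb}, and its
expansion differs from \eqref{old}.

\paragraph{Open issues in this setup}
Three questions remain. What replaces \eqref{old} for a general monotone $\psi$? Is there an
expansion with controlled remainder for a fixed radius, where \cite[Rem.~3.6(f)]{Ra} has only a
formal substitution? And does a score that optimizes the expansion nearly optimize the exact
risk, as conjectured in \cite[Sect.~4.2]{Rc}? The last question needs a remainder bound that is
uniform in $\psi$.

\subsection{M-estimators for location}
Put $L(t)=\E\psi(X-t)$. Throughout we assume
\begin{itemize}
\item[(bmi)] $\psi$ is bounded and nondecreasing, $L(0)=0$ and $L'(0)=-1$.
\end{itemize}
If $F$ has finite Fisher information, the last two conditions say that $\psi$ is an influence curve.
Let $b_-=\inf\psi<0<b_+=\sup\psi$. With $T(t)=\sum_i\psi(X_i-t)$, an M-estimator is any measurable
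$S_n$ between
$$
S_n^*=\sup\{t: T(t)>0\}\qquad\text{and}\qquad S_n^{**}=\inf\{t:T(t)<0\},
$$
cf.\ \cite{Hu}. The values of $\psi$ at its jumps do not affect these bounds, so we take $\psi$
right continuous. Outliers at $\pm\infty$ produce the scores
$$
T^\pm(t)=\sum\nolimits_i\big[(1-U_i)\psi(X_i^\id-t)+U_ib_\pm\big].
$$

\subsection{Organization of this paper and description of the results}
Section~\ref{thin} specifies the thinning. Section~\ref{mainsec} contains Theorem~\ref{main}, which
answers the first two questions, and checks it against known cases. Section~\ref{rel} discusses
related work. In Section~\ref{ram} we show that our substitute for Cram\'er's condition has the best
exponent (Proposition~\ref{sharp}), and we answer the third question at the normal model
(Theorem~\ref{minimax}). Proofs are in Appendix~\ref{proofs}, and two analytic lemmas are in
Appendix~\ref{aux}.

\section{Thinning of the neighborhoods}\label{thin}
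The breakdown point is $\ve_0=\min(b_+,-b_-)/(b_+-b_-)\le\frac12$. Our assumption is
\begin{itemize}
\item[(T)] $k_n<\ve_0n$, $\liminf k_n/n>0$, and one of the following holds:
\begin{itemize}
\item[(T1)] $\limsup k_n/n<\ve_0$, and $\E|X|^\eta<\infty$ for some $\eta>0$;
\item[(T2)] $\E X^4<\infty$, and for some $0<y_n\le e^{o(n)}$ both $\psi(-y_n)-b_-$ and
$b_+-\psi(y_n)$ are smaller than $(b_+-b_-)(\ve_0-k_n/n)$.
\end{itemize}
\end{itemize}
We fix a radius $0<\ve_1<\liminf k_n/n$ and an interval $I=[t_-,t_+]$ such that
\begin{equation}\label{adm}
(1-\ve_1)L(t_+)+\ve_1b_+<0<(1-\ve_1)L(t_-)+\ve_1b_- .
\end{equation}
Every such radius admits an interval, and every interval with $t_-<0<t_+$ admits a radius.
Let $\bar S_n$ be the point of $I$ nearest to $S_n$.

\begin{Lem}\label{tail}
Under (T), uniformly in $\ve\le\ve_1$ and in the contamination,
$\E_{Q_n}S_n^2=\E\bar S_n^2+O(e^{-cn})$. The expectation on the right refers to \eqref{model}
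without conditioning. For ``$\ge$'' only $\ve_1<\liminf k_n/n$ is needed.
\end{Lem}

\begin{Rem}
(a) (T1) is the setting of \cite[Sect.~6.1]{Ra}. Its moment condition is necessary for a finite MSE
in the ideal model, since there $\Pr(S_n\ge t)\ge\Pr(X>t+y)^n$ if $\psi(y)>0$, and likewise on the left.

(b) (T2) covers the choice $k_n=\lceil\ve_0n\rceil-1$ of \cite[Thm.~3.5]{Ra}, where $f$ is
log-concave with finite Fisher information. It is trivial if $\psi$ attains its bounds. Otherwise, the
assumption $V(t):=\operatorname{sd}\psi(X-t)=O(|t|^{-1-\delta})$ made there, together with
$|L'|\le CV$, shows that $L$, and hence $\psi$, approaches its limits at a polynomial rate. So (T2)
holds unless $\ve_0$ is a Liouville number.

(c) Some such restriction is needed. Suppose that $-b_-\le b_+$, that $\psi(-y)-b_-\ge1/y$ for large
$y$, and that $\ve_0n-k_n\le e^{-n^2}$ infinitely often. For those $n$, $k_n$ outliers at $+\infty$ move
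$S_n$ beyond $\min X_i^\id+ce^{n^2}$, so $R_n$ is unbounded for $r>0$.
\end{Rem}

\section{Main Theorem}\label{mainsec}
\paragraph{Notation}
Let $Y^\pm_{\ve,t}$ equal $\psi(X-t)$ with probability $1-\ve$ and $b_\pm$ with probability $\ve$.
Denote its cumulants by $\kappa_\nu(t)$, suppressing $\ve$ and the sign. Let $\tau$ be the inverse
function of $-\kappa_1$, and $g=\tau^2$. Define $c_{j,q}$ by the formal identity
\begin{equation}\label{cjq}
\exp\Big(\sum_{\nu\ge2}\kappa_\nu(t)\frac{z^\nu s^{\nu-1}}{\nu!}\Big)
=1+\sum_{j\ge1}s^j\sum_{q=j+1}^{2j}c_{j,q}(t)z^q,
\end{equation}
and put
\begin{equation}\label{Cj}
C_0^\pm(\ve,y)=g(y),\qquad
C_j^\pm(\ve,y)=\sum_{q=j+1}^{2j}\partial_y^{\,q-1}\big[g'(y)\,c_{j,q}(\tau(y))\big],\quad j\ge1 .
\end{equation}
For instance, with the cumulants evaluated at $\tau(y)$,
\begin{equation}\label{C12}
C_1=\tfrac12(\kappa_2g')',\qquad C_2=\tfrac16(\kappa_3g')''+\tfrac18(\kappa_2^2g')''' .
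\end{equation}

Let $\chi_t$ be the characteristic function of $\psi(X-t)$, and $\omega_0=1/(b_+-b_-)$. The
\emph{effective span} of $\psi$ at sample size $n$ is
\begin{equation}\label{span}
h_n=2\pi/\Omega_n,\qquad
\Omega_n=\inf\Big\{\omega\ge\omega_0:\ \sup_{t\in I}|\chi_t(\omega)|>1-\frac{\log^2n}{n}\Big\},
\end{equation}
with $h_n=0$ if the set is empty. Always $h_n\le2\pi(b_+-b_-)$.

\paragraph{Assumptions}
Each part of the theorem uses only some of the following.
\begin{itemize}
\item[(S)] On $I$, all functions $t\mapsto\E\psi(X-t)^\nu$ are $C^\infty$, $L'<0$ and $V>0$.
\item[(D)] As $t\to0$, the mean $L$, standard deviation $V$ and skewness $\rho$ of $\psi(X-t)$ satisfy
\begin{gather*}
L(t)=-t+\tfrac12l_2t^2+\tfrac16l_3t^3+o(t^3),\qquad
V(t)=v_0(1+\tilde v_1t+\tfrac12\tilde v_2t^2)+o(t^2),\\
\rho(t)=\rho_0+\rho_1t+o(t),\qquad v_0>0 .
\end{gather*}
\item[(C$_p$)] $\sup_{t\in I}|\chi_t(\omega)|\le1-c\,\omega^{-p}$ for all $\omega\ge\omega_0$.
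\item[(Lat)] $\psi$ takes its values in $b_++h\Z$, where $h\ge1/n$ and $h_n\le2h$; and $S_n$ is
$S_n^*$ or $S_n^{**}$.
\end{itemize}
Note that (S) implies (D). Under (Lat) let $\theta_n=h(\frac12-\{nb_+/h\})$, where $\{\cdot\}$ is the
fractional part. There is one exception: for $S_n^*$ we put $\theta_n=-h/2$ if $nb_+\in h\Z$. (If
$nb_+\notin h\Z$, then $S_n^*=S_n^{**}$.) With $\theta=\theta_n$, define $\beta_i$ by
\begin{equation}\label{beta}
e^{\theta z}\frac{hz/2}{\sinh(hz/2)}=\sum_{i\ge0}\beta_iz^i
=1+\theta z+\Big(\frac{\theta^2}2-\frac{h^2}{24}\Big)z^2+\dots
\end{equation}

\paragraph{Illustration}
At the normal, logistic and Student models, (S) does not restrict $\psi$ at all:

\begin{Prop}\label{illu}
(a) If $f>0$ is $C^\infty$ with integrable derivatives, (S) holds for every $\psi$ and $I$.

(b) If no $\psi(X-t)$, $t\in I$, has a lattice distribution, then $h_n\to0$. Under (C$_p$) with $p>0$,
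$h_n=O((\log^2n/n)^{1/p})$. If Cram\'er's condition $\limsup_{\omega\to\infty}|\chi_t(\omega)|<1$ holds
for each $t\in I$, then $h_n=0$ eventually. For small $I$ it suffices to have it at $t=0$.

(c) If $f>0$ and $\psi$ is lattice valued with maximal span $h$, then $h_n\le2h$ eventually.

(d) If $f>0$ and $\psi$ has finitely many, but at least four, values, then (C$_{4/3}$) holds for
Lebesgue almost all ratios of the jump heights.
\end{Prop}

To state the third order case, put
\begin{align*}
\gamma_1&=3l_2+4\tilde v_1,&
\gamma_2&=\tfrac{15}2l_2^2+2l_3+12l_2\tilde v_1+3\tilde v_1^2+3\tilde v_2,\\
\gamma_4&=\tfrac54l_2^2+\tfrac13l_3,&
\gamma_3&=\tfrac{15}4l_2^2+l_3+12l_2\tilde v_1+9\tilde v_1^2+3\tilde v_2,
\end{align*}
and, for the signed value $b\in\{b_-,b_+\}$,
\begin{align*}
A_1(b)&=v_0^2(1+\gamma_1b)+b^2+(2b^2+l_2b^3)r^2,\\
A_2(b)&=v_0^3\big((l_2+2\tilde v_1)\rho_0+\tfrac23\rho_1\big)+\gamma_3v_0^4
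+\big[v_0^2(1+2\gamma_1b+\gamma_2b^2)+5b^2+3l_2b^3\big]r^2\\
&\quad+(3b^2+3l_2b^3+\gamma_4b^4)r^4,\\
\cA_n(b)&=r^2b^2+v_0^2+\tfrac r{\sqrt n}A_1(b)+\tfrac1nA_2(b),\\
\cL_n(b)&=\tfrac{2rb\,\theta_n}{\sqrt n}
+\tfrac1n\Big[\theta_n\big(\gamma_1v_0^2+(4b+3l_2b^2)r^2\big)+\theta_n^2-\tfrac{h^2}{12}\Big].
\end{align*}
Here $A_1$ and $A_2$ are the coefficients found in \cite{Ra}.

\begin{Thm}[Main Theorem]\label{main}
Assume (bmi) and (T).
\begin{itemize}
\item[(a)] Under (S), for every $J\ge0$ and uniformly in $0\le\ve\le\ve_1$,
\begin{equation}\label{mainA}
\MSE_n(\ve)=\max_\pm\sum_{j=0}^J\frac{C_j^\pm(\ve,0)}{n^j}
+O\Big(n^{-J-1}+\frac{h_n(\ve+n^{-1/2})}n\Big).
\end{equation}
\item[(b)] Under (S) and (Lat), for every $J\ge0$ and uniformly in $0\le\ve\le\ve_1$,
\begin{equation}\label{mainB}
\MSE_n(\ve)=\max_\pm\sum_{i+j\le J}\frac{\beta_i\,\partial_y^iC_j^\pm(\ve,0)}{n^{i+j}}+O(n^{-J-1}).
\end{equation}
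\item[(c)] Under (D), for each $r\ge0$,
\begin{equation}\label{mainC}
R_n=\max_\pm\cA_n(b_\pm)+O(h_n/\sqrt n)+o(n^{-1}).
\end{equation}
Under (D) and (Lat),
\begin{equation}\label{mainD}
R_n=\max_\pm\big[\cA_n(b_\pm)+\cL_n(b_\pm)\big]+o(n^{-1}).
\end{equation}
Under (S), both terms $o(n^{-1})$ may be replaced by $O(n^{-3/2})$.
\item[(d)] In each case, and up to the stated error, the expression with sign $\pm$ is the risk
obtained by placing all outliers at one point $x$ and letting $x\to\pm\infty$.
\end{itemize}
\end{Thm}

\begin{Rem}\label{rem}
(a) Expansion \eqref{old} holds whenever $h_n=o(n^{-1/2})$, in particular under (C$_p$) for any
$p<2$. By Proposition~\ref{illu}(d) this includes almost all step functions with four or more values.
None of these satisfies Cram\'er's condition.

(b) Under Cram\'er's condition, \eqref{mainA} is a complete expansion. One formula covers the ideal
model, every rate of shrinking, and fixed radii.

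(c) If $b_+=-b_-$ and $r>0$, contamination to the right is eventually the worse one when
$\gamma_1v_0^2+l_2b_+^2r^2>0$. The criterion printed in \cite[Thm.~3.5(b)]{Ra} has the two sides
interchanged.

(d) The proof is uniform in $\psi$. Apart from those of Lemma~\ref{tail}, the constants under (S)
depend only on $J$, $I$, $\ve_1$ (and $r$), on upper bounds for $|\psi|$ and for finitely many
derivatives of the moment functions, and on lower bounds for $V$, $-L'$ and the two margins in
\eqref{adm}.
\end{Rem}

\subsection{Cross-checks}
\subsubsection{The median}
Here $b_\pm=\pm v_0$ and $h=2v_0$. For odd $n$ we have $\theta_n=0$, so $\cL_n=-v_0^2/(3n)$. This is
exactly the discrepancy between \eqref{old} and the expansion of the median noted in
\cite[Sect.~3.1.2]{Ra}, where $4/3$ appears instead of $1$. It is Sheppard's correction $-h^2/12$.
For even $n$ we have $\theta_n=\mp v_0$. With $r=l_2=0$ this raises $R_n$ by $v_0^2/n$ compared with
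the odd case, in agreement with the constants $-1$ and $-2$ of \cite{Rb}.

\subsubsection{Fixed radius}
By \eqref{C12}, $C_0=\tau^2$ and $C_1=\kappa_2\tau'^2+\tau\,(\kappa_2\tau')'$. At $y=0$, $\tau$ and
$\kappa_2\tau'^2$ are the asymptotic bias and variance under outliers at infinity, as used by
Fraiman, Yohai and Zamar \cite{FYZ}. The second term of $C_1$ comes from the finite sample bias.
For fixed $\ve$ it enters the MSE at the same order as the variance.

\section{Relations to other approaches}\label{rel}
The thinned out neighborhoods are due to \cite{Ra}, as is the plan of conditioning on $K$ and
integrating an Edgeworth expansion of $T(t)$. Brandl \cite{Br} carries out that plan for total
variation neighborhoods. We add two steps. Freezing the scores of the outliers reduces the
maximization to two i.i.d.\ models, for every radius. A heat equation argument then performs the
integration to all orders and gives \eqref{Cj} without computer algebra.

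In the ideal model, moment expansions are classical for smooth estimators \cite{Gu} and for order
statistics \cite{DJ}. Saddlepoint methods \cite{FR} approximate the law of $S_n$ under a given
distribution. These works do not maximize a risk over a neighborhood.

Lemma~\ref{edge} uses standard Fourier smoothing \cite{Es,BR}. Its lattice part is a form of the
Sheppard-adjusted Edgeworth series of Kolassa and McCullagh \cite{KM}. Conditions of type (C$_p$) and
their link to Diophantine approximation are studied for sums by Angst and Poly \cite{AP} and Bobkov
\cite{Bo}. For sums with $d+1$ atoms, Dolgopyat and Fernando \cite{DF} show that the Edgeworth error
is typically of order $n^{-d/2}$. Proposition~\ref{sharp} shows that such errors can survive
integration over $t$ and maximization over the neighborhood.

The improvement in Theorem~\ref{minimax} is related to the observation of Sacks and Strawderman
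\cite{SS} that linear minimax estimators can be improved by a small nonlinear correction. In our
case the correction is produced within the class of monotone M-estimators, by rounding the score.

\section{Ramifications}\label{ram}
In this section $F=\mathcal N(0,1)$ and $r>0$.

\subsection{The arithmetic condition is sharp}
One might hope that \eqref{old} holds for every $\psi$ that is not lattice valued. This is false.

\begin{Prop}\label{sharp}
(a) There is a three-valued $\psi$ satisfying (C$_2$) such that
$n[R_n(S_n^{**})-R_n(S_n^*)]$ has a positive limit along multiples of $4$. So \eqref{old} fails for
$S_n^*$ or for $S_n^{**}$.

(b) For every positive sequence $\delta_n\to0$ there is a three-valued non-lattice $\psi$ with
$$\limsup_n\ \delta_n^{-1}\sqrt n\,\big|R_n-\max_\pm\cA_n(b_\pm)\big|\ge1 .$$
\end{Prop}
Thus $p<2$ is the exact range in Remark~\ref{rem}(a). For general non-lattice $\psi$, the error
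$o(n^{-1/2})$ given by \eqref{mainC}, which is the accuracy of \cite[Rem.~3.3(c)]{Ra}, cannot be improved.

\subsection{How close to minimax is Huber's estimator?}
Let $\eta_c(x)=\max(-c,\min(x,c))/(2\Phi(c)-1)$, and let $c_0$ solve $\E(|X|-c_0)_+=r^2c_0$. By
\cite[Thm.~5.5.7]{Ri}, $\eta_{c_0}$ minimizes $r^2\sup\psi^2+\E\psi^2$ subject to $\E\psi=0$ and
$\E X\psi=1$. To compare scores on one neighborhood, fix $k_n<n/2$ with $\liminf k_n/n>0$. Write
$R_n(\psi)\le\infty$ for the risk of any M-estimator with score $\psi$.

\begin{Thm}\label{minimax}
There are $0<a_1<a_2<\infty$ such that, for all large $n$,
$$
\frac{a_1}n\ \le\ \inf_{c>0}R_n(\eta_c)-\inf_\psi R_n(\psi)\ \le\
R_n(\eta_{c_0})-\inf_\psi R_n(\psi)\ \le\ \frac{a_2}n,
$$
where $\psi$ ranges over all scores satisfying (bmi).
\end{Thm}

In \cite[Sect.~4.2]{Rc} it is conjectured, for $j=0,1,2$, that the score optimizing the expansion up
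to the term $n^{-j/2}$ has exact risk within $O(n^{-j-1})$ of the optimum. At the normal model,
Theorem~\ref{minimax} proves this for $j=0$. It refutes it for $j=1$, because the second order
optimal score is some $\eta_c$ \cite[Cor.~4.2]{Rc}. It also refutes it for $j=2$ when the
optimization is over the clipping height. We do not determine the coefficient of $1/n$ in
$\inf_\psi R_n(\psi)$.

\appendix
\section{Proofs}\label{proofs}
\subsection{Proof of Lemma~\ref{tail}}
By Hoeffding's inequality \cite{Ho}, $\Pr(K>k_n)=O(e^{-cn})$. So the conditioning is negligible for
the bounded loss $\bar S_n^2\le S_n^2$, which gives ``$\ge$''. If $S_n\notin I$, then $T^+(t_+)\ge0$ or
$T^-(t_-)\le0$. By \eqref{adm} and Hoeffding's inequality, this has probability $O(e^{-cn})$. By
Cauchy--Schwarz it remains to show $\E_{Q_n}S_n^4\le e^{o(n)}$. We treat the right tail; the left one
is analogous.

Under (T1), take $\limsup k_n/n<\ve'<\ve_0$, and $\beta,y>0$ with
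$(\ve'+\beta)b_++(1-\ve'-\beta)\psi(-y)<0$. If at most $\beta n$ of the $X_i^\id$ exceed $t-y$, then
$T(t)<0$. Hence $Q_n(S_n>t)\le2^n\Pr(X>t-y)^{\beta n}\le t^{-\eta\beta n/2}$ for $t\ge C$, and the
fourth moment is bounded for large $n$.

Under (T2), for $t\ge y_n+\max X_i^\id$,
$$T(t)\le n\big[\psi(-y_n)-b_--(b_+-b_-)(\ve_0-k_n/n)\big]<0 .$$
So $|S_n|\le y_n+\max|X_i^\id|$, and $\E_{Q_n}S_n^4\le8(y_n^4+n\E X^4)$. \qed

\subsection{Proof of Proposition~\ref{illu}}
For (a), use $\E\psi(X-t)^\nu=\int\psi(x)^\nu f(x+t)\,dx$ and $L'(t)=-\int f(x+t)\,d\psi(x)$.

Translation is continuous in $L_1$, so $t\mapsto\chi_t$ is continuous in the supremum norm. Moreover,
for $\omega>0$, $|\chi_t(\omega)|=1$ exactly if $\psi(X-t)$ is concentrated on a lattice of span
$2\pi/\omega$. Parts (b) and (c) follow from \eqref{span} and compactness of $I$.

For (d), let $\psi_0<\dots<\psi_d$ be the values and $\alpha_j=(\psi_j-\psi_0)/(\psi_1-\psi_0)$. Put
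$x=\omega(\psi_1-\psi_0)/2\pi$, let $q$ be the integer nearest to $x$, and let $\|\cdot\|$ be the
distance to $\Z$. The probabilities of the values are bounded below on $I$, so
\begin{equation}\label{dioph}
1-|\chi_t(\omega)|^2\ge c\sum_{j\ge1}\|x\alpha_j\|^2\ge c'\max_{j\ge2}\|q\alpha_j\|^2 .
\end{equation}
If $q=0$, the term $j=1$ is bounded below for $\omega\ge\omega_0$. If $d\ge3$, Borel--Cantelli shows
that for almost all $(\alpha_2,\dots,\alpha_d)$, $\max_j\|q\alpha_j\|\ge cq^{-2/3}$ for all $q\ge1$. \qed

\subsection{Proof of Theorem~\ref{main}}
\paragraph{Outline of the proof}
We write the risk as an integral of probabilities for the score. We bound it by replacing the scores
of the outliers with constants. Next we expand the integral for an i.i.d.\ sum plus a constant. This
expansion shows that $T^+$ or $T^-$ is least favorable, and it also evaluates their risks. Finally we
pass from (S) to (D) and compute the coefficients.

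\paragraph{The risk as an integral}
Let $H_t(z)=1$ for $z>0$ and $H_t(z)=0$ for $z<0$. For a random function $Z(t)$ put
$$
M(Z)=\int_I2t\,\big[\E H_t(Z(t))-\I(t<0)\big]\,dt .
$$
The integrand is nonnegative and bounded. We use four conventions for $H_t(0)$. With $H_t(0)=0$ or $1$,
we have $M(T)=\E\bar S_n^2$ for $S_n^*$ or $S_n^{**}$ respectively; we then write $M^*$ or $M^{**}$.
With $H_t(0)=\I(t>0)$, $M(T)$ is an upper bound for $\E\bar S_n^2$, for every $S_n$. With
$H_t(0)=\I(t<0)$ it is a lower bound. Under (Lat) we use only $M^*$ and $M^{**}$. Then
$H_t(z)=\I(z+\theta_n>0)$ and $z+\theta_n\in h(\Z+\frac12)$ for all $z\in nb_++h\Z$.

If all outliers are at $x\to\pm\infty$, then $T(t)\to T^\pm(t)$. By Fatou's lemma, all limit points of
$\E\bar S_n^2$ lie between the lower and the upper version of $M(T^\pm)$. If $\psi$ has finitely many
values, then $T=T^\pm$ on $I$ for large $|x|$. So the lower bounds and part (d) will follow from the
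expansion of $M(T^\pm)$.

\paragraph{Freezing the outliers}
For the upper bound we may condition on $X_i^\di=x_i$. Put $a_i=\psi(x_i)$, $\bar a=n^{-1}\sum a_i$ and
$$
T^\circ(t)=\sum\nolimits_i\big[(1-U_i)\psi(X_i^\id-t)+U_ia_i\big].
$$
By monotonicity, $T(t)\le T^\circ(t)$ for $t>0$, and $T(t)\ge T^\circ(t)$ for $t<0$. Hence, in every
convention,
\begin{equation}\label{freeze}
M(T)\le M(T^\circ).
\end{equation}

\paragraph{Expansion for an i.i.d.\ sum}
Assume (S). Let $M^\pm_{m,\ve}(a)$ be the value of $M$ at $a$ plus a sum of $m$ independent copies of
$Y^\pm_{\ve,t}$, and write $M_m=M_{m,0}^\pm$. Then
\begin{equation}\label{cond}
M(T^\pm)=M^\pm_{n,\ve}(0)=\E M_{n-K}(Kb_\pm),\qquad
M(T^\circ)=\E M_{n-K}\big(\textstyle\sum U_ia_i\big).
\end{equation}
By \eqref{adm} there is $y_0>0$ such that $[-2y_0,2y_0]\subset-\kappa_1(I)$ for all $\ve\le\ve_1$ and
both signs. We claim that for $n/2\le m\le n$, $|y|\le y_0$ and $\ve\le\ve_1$,
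\begin{equation}\label{core}
M^\pm_{m,\ve}(my)=P^\pm_{m,\ve}(y)+O\Big(n^{-J-1}+\frac{h_n(\ve+|y|+n^{-1/2})}n\Big),
\end{equation}
where
$$P^\pm_{m,\ve}(y)=\sum_{i+j\le J}\beta_i\,m^{-i-j}\,\partial_y^iC_j^\pm(\ve,y).$$
In the general case we read $\beta_0=1$ and $\beta_i=0$ for $i\ge1$. Under (Lat) the $\beta_i$ are
those of \eqref{beta}, we require $my\in(n-m)b_++h\Z$, and the $h_n$-term is omitted, here and in all
later bounds. All arguments of $M$ in \eqref{cond} meet this requirement.

The characteristic function of $Y^\pm_{\ve,t}$ has modulus at most $1-\frac12(1-|\chi_t|)$. So
Lemma~\ref{edge} applies for each $t\in I$, with $N=2J+2$ and $\Omega=\min(\Omega_n,n^N)$, or
$\Omega=\pi/h$ under (Lat). In that lemma $|s|=\sqrt m\,|y+\kappa_1(t)|\ge c\sqrt n\,|t-\tau(y)|$, and
$|\tau(y)|\le C(\ve+|y|)$. Therefore
\begin{equation}\label{interr}
\int_I|t|\,(1+|s|)^{-4}\,dt\le Cn^{-1/2}(\ve+|y|+n^{-1/2}),
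\end{equation}
and the error of the lemma integrates to the error in \eqref{core}.

In the main term substitute $t=\tau(x)$. Then $2t\,dt=g'(x)\,dx$, and $x$ ranges over
$[x_-,x_+]=-\kappa_1(I)$. Also $\partial_a=m^{-1}\partial_y$. In the notation of Lemma~\ref{heat}, with
$v=\kappa_2\circ\tau$, the main term is
$$
t_-^2+\sum_{i<N}\ \sum_{q-2l<N}\beta_i\,m^{l-q-i}\,\partial_y^{\,q+i}\,
\cH_{1/m}\big(g'\cdot e_{l,q}\circ\tau\big)(y).
$$
By that lemma it equals, up to $O(m^{-N})$,
$$
t_-^2+\sum_{i,k<N}\ \sum_{q-2l<N}\frac{\beta_i\,m^{l-q-i-k}}{2^kk!}\,\partial_y^{\,q+i+2k}
\int_{x_-}^y g'\,v^k\,e_{l,q}\circ\tau\;dx .
$$
The term with all indices $0$, together with $t_-^2=g(x_-)$, gives $g(y)$. The left side of
\eqref{cjq} at $s=1/m$ is the product of $\sum e_{l,q}m^{l-q}z^q$ and $\sum_k(\kappa_2z^2/2m)^k/k!$.
Every term missing from our truncated sums carries a factor $m^{-N}$ or smaller. Collecting powers of
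$1/m$ thus gives $P^\pm_{m,\ve}(y)+O(m^{-J-1})$, which proves \eqref{core}. This evaluation of the main
term used only that the $\kappa_\nu$ are smooth functions with $\kappa_1'<0<\kappa_2$.

\paragraph{Selection of the least favorable contamination: small radii}
For $\ve=0$ we have $g''(0)=2$. So, after decreasing $y_0$, the function $P_m:=P^\pm_{m,0}$ is convex on
$[-y_0,y_0]$ for large $m$. Fix $0<\ve_2\le\min(\ve_1,\frac14)$ with $4\ve_2\sup|\psi|\le y_0$, and let
$\ve\le\ve_2$. The event $K>2\ve_2n$ has probability $O(e^{-cn})$. Outside it, \eqref{core} applies to
the terms $M_{n-K}$ in \eqref{cond}.

Write $a_i=\lambda_ib_++(1-\lambda_i)b_-$ with $\lambda_i\in[0,1]$, and let $\bar\lambda$ be the mean
of the $\lambda_i$. Put $\lambda=\sum U_i\lambda_i/K$, with $\lambda=\bar\lambda$ if $K=0$. By
\eqref{core} and convexity,
$$
M_{n-K}\big(\textstyle\sum U_ia_i\big)\le\lambda M_{n-K}(Kb_+)+(1-\lambda)M_{n-K}(Kb_-)
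+O\big(n^{-J-1}+h_n(K/n+n^{-1/2})/n\big).
$$
The $U_i$ are exchangeable, so $\E[\lambda\mid K]=\bar\lambda$. Taking expectations gives
\begin{equation}\label{chord}
M(T^\circ)\le\bar\lambda M(T^+)+(1-\bar\lambda)M(T^-)+O\big(n^{-J-1}+h_n(\ve+n^{-1/2})/n\big).
\end{equation}

\paragraph{Selection of the least favorable contamination: large radii}
Let $\ve_2\le\ve\le\ve_1$. Choose $t_1>0$ with $\pm t_1\in I$ and $4t_1^2\le C_0^+(\ve_2,0)$. Since
$C_0^+(\ve,0)$ increases in $\ve$, \eqref{core} gives $M(T^+)\ge4t_1^2-o(1)$. Put
$\delta=\frac14\min(-L(t_1),L(-t_1))$. The sum $T^\circ(t)$ has bounded independent terms and mean
$n[(1-\ve)L(t)+\ve\bar a]$. We apply Hoeffding's inequality in three cases.

If $|\bar a|<\delta$, then $T^\circ(t_1)<0<T^\circ(-t_1)$ with probability $1-O(e^{-cn})$. So
$M(T^\circ)\le t_1^2+o(1)\le M(T^+)$. If $\bar a\ge\delta$, then $\Pr(T^\circ(0)\le0)=O(e^{-cn})$, so the
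part $t<0$ of the integral is $O(e^{-cn})$. For $t>0$ we use $T^\circ\le T^+$, and get
$M(T^\circ)\le M(T^+)+O(e^{-cn})$. The case $\bar a\le-\delta$ is symmetric.

Together with Lemma~\ref{tail}, \eqref{freeze} and \eqref{chord}, this shows that $\MSE_n(\ve)$ equals
$\max_\pm M(T^\pm)$ up to the stated error. Now \eqref{core} with $m=n$ and $y=0$ proves (a) and (b),
and (d) for these cases.

\paragraph{From (S) to (D)}
Assume only (D). The first four cumulants of $\psi(X-t)$ equal polynomials of degree at most $4-\nu$
up to $o(|t|^{4-\nu})$, $\nu=1,\dots,4$. For $\nu=4$ this is just continuity. Replace them by these
polynomials, and the higher ones by $0$. The $\nu$-th cumulant of $Y^\pm_{\ve,t}$ is a polynomial in
$\ve$, $b_\pm$ and the first $\nu$ cumulants of $\psi(X-t)$. So the replacement yields smooth functions
$\tilde\kappa_\nu$ with
$$|\kappa_\nu(t)-\tilde\kappa_\nu(t)|\le\delta(t)|t|^{4-\nu},\qquad\nu\le4,$$
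where $\delta$ is bounded and $\delta(t)\to0$ as $t\to0$. Shrink $I$ and $\ve_1$ so that
$|L(t)+t|\le|t|/2$, $\tilde\kappa_1'\le-c$ and $\kappa_2,\tilde\kappa_2\ge c$ on $I$. This does not
increase $h_n$.

Let $J=2$, $\ve+|y|=O(n^{-1/2})$ and $t=u/\sqrt n$. Then $|s|\ge c|u|-C$, so \eqref{interr} still holds.
The main term in Lemma~\ref{edge} is a function of
$$s,\quad\kappa_2,\quad\kappa_3m^{-1/2},\quad\kappa_4m^{-1},\quad\kappa_5m^{-3/2},\ \dots$$
whose first partial derivatives are $O(e^{-cs^2})$. The replacement moves each argument by at most
$Cn^{-1}(1+|u|)^3(\delta(t)+n^{-1/2})$, and $|s|\ge c|u|-C$ along the way. By dominated convergence it
changes the integral by $o(n^{-2})$. Thus \eqref{core} holds in this range, with the $C_j$ computed from
the $\tilde\kappa_\nu$ and an additional uniform error $o(n^{-2})$. For $\ve=r/\sqrt n$, Chernoff's
bound gives $\Pr(K>(2r+1)\sqrt n)\le e^{-c\sqrt n}$. So the proof of \eqref{chord} applies, and
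\begin{equation}\label{RP}
R_n=\max_\pm nP^\pm_{n,\ve}(0)+O(h_n/\sqrt n)+o(n^{-1}).
\end{equation}

\paragraph{Collection of terms}
Let $b=b_\pm$ and $x=(y+\ve b)/(1-\ve)$. Then $-L(\tau)=x$ and $\partial_y=(1-\ve)^{-1}\partial_x$.
Inverting $-L$ gives $\tau=x+\frac12l_2x^2+(\frac12l_2^2+\frac16l_3)x^3+\dots$. Hence
\begin{align*}
g&=x^2+l_2x^3+\gamma_4x^4+\dots,\qquad \kappa_2=(1-\ve)\big[V^2+\ve(b+x)^2\big],\\
V^2&=v_0^2\big[1+2\tilde v_1x+(l_2\tilde v_1+\tilde v_1^2+\tilde v_2)x^2+\dots\big],\\
\kappa_3|_{\ve=0}&=v_0^3\big[\rho_0+(\rho_1+3\rho_0\tilde v_1)x+\dots\big].
\end{align*}
It follows that
$$
\tfrac12\partial_x(V^2\partial_xg)=v_0^2(1+\gamma_1x+\gamma_2x^2+\dots),\qquad
\tfrac12\partial_x\big((b+x)^2\partial_xg\big)=b^2+(4b+3l_2b^2)x+\dots
$$
At $y=0$ we have $x=b(\ve+\ve^2+\dots)$, and \eqref{C12} yields
\begin{align*}
C_0&=b^2\ve^2+(2b^2+l_2b^3)\ve^3+(3b^2+3l_2b^3+\gamma_4b^4)\ve^4+O(\ve^5),\\
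C_1&=v_0^2+\big[v_0^2(1+\gamma_1b)+b^2\big]\ve
+\big[v_0^2(1+2\gamma_1b+\gamma_2b^2)+5b^2+3l_2b^3\big]\ve^2+O(\ve^3),\\
C_2&=v_0^3\big((l_2+2\tilde v_1)\rho_0+\tfrac23\rho_1\big)+\gamma_3v_0^4+O(\ve),\\
\partial_yC_0&=2b\ve+(4b+3l_2b^2)\ve^2+O(\ve^3),\qquad
\partial_y^2C_0=2+O(\ve),\qquad \partial_yC_1=\gamma_1v_0^2+O(\ve).
\end{align*}
With $\ve=r/\sqrt n$, and up to $O(n^{-3/2})$, $nP^\pm_{n,\ve}(0)$ therefore equals $\cA_n(b)$, or
$\cA_n(b)+\cL_n(b)$ under (Lat). Now (c) and the rest of (d) follow from \eqref{RP}. Under (S) we use
(a) and (b) with $J=2$ instead. \qed

\subsection{Proof of Proposition~\ref{sharp}}
Split $\R$ into three consecutive intervals with $F$-probabilities $w=(1-2w_3,w_3,w_3)$, where
$0<w_3\le\frac14$. For $\alpha\in(0,1)$ let $\psi$ take on them the values
$$A(-\mu),\quad A(1-\mu),\quad A(1+\alpha-\mu),\qquad\mu=w_3(2+\alpha),$$
with $A>0$ determined by (bmi). Then $b_++b_->0$ and $\ve_0>w_3$. By Lemma~\ref{tail}, the choice of
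$k_n$ within (T) has only an exponentially small effect, so we take $k_n=\lfloor w_3n\rfloor$.

(a) Let $w_3=\frac14$ and $\alpha=\sqrt2-1$. As $\|q\alpha\|\ge c/q$, \eqref{dioph} gives (C$_2$), and
$h_n\to0$. Suppose $r\sqrt n/2\le k\le2r\sqrt n$ and $m=n-k$. A sum $a$ of $k$ values of $\psi$ is
either $kb_+$ or lies in $[kb_-,kb_+-A\alpha]$. In the second case we use \eqref{core} with $J=1$.
Since $P_m'(y)=2y+O(1/n)$ for $y=O(n^{-1/2})$,
$$
M_m(kb_+)-M_m(a)=\frac{kb_+-a}m\Big[\frac{kb_++a}m+O(n^{-1})\Big]+o(n^{-3/2})\ge cn^{-3/2}.
$$
Other values of $K$ have probability $O(e^{-c\sqrt n})$. So, up to such an error, the maximal MSEs of
$S_n^*$ and $S_n^{**}$ are $M^*(T^+)$ and $M^{**}(T^+)$. Thus
\begin{equation}\label{ties}
R_n(S_n^{**})-R_n(S_n^*)=\int_{\sqrt nI}2u\,\Pr\big(T^+(u/\sqrt n)=0\big)\,du+o(n^{-1}).
\end{equation}

Let $4\mid n$. Since $\alpha$ is irrational, $T^+(t)=0$ exactly if the three values occur
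$nw_1,nw_2,nw_3$ times. These counts are multinomial with parameter $w^{n,t}=(1-\ve)w(t)+\ve e$. Here
$e=(0,0,1)$, and $w(t)$ is the vector of cell probabilities of $X-t$. Hence
$$\Pr(T^+(t)=0)=p_n\exp\big(-n\,{\rm KL}(w\|w^{n,t})\big),$$
where KL is the Kullback--Leibler divergence and $p_n$ is the same probability under $w$. By
Stirling's formula, $np_n$ has a positive limit. For $t=u/\sqrt n$,
$$
n\,{\rm KL}(w\|w^{n,t})\to\frac12\sum_j\frac{\big(u\,w_j'(0)+r(e_j-w_j)\big)^2}{w_j}.
$$
This is a strictly convex quadratic in $u$ with linear coefficient $rw_3'(0)/w_3<0$. Pinsker's
inequality, applied to the first cell, gives $n\,{\rm KL}\ge cu^2-C$. By dominated convergence, $n$ times
\eqref{ties} tends to a positive multiple of the mean of a normal law, and that mean is positive.

(b) We may assume $\delta_n\ge1/n$. Fix an irrational $w_3$. Let $O_N$ be the union over $n\ge N$ of
the interiors of the sets
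$$\big\{\alpha\in(0,1):\ |R_n(S_n^*)-\max_\pm\cA_n(b_\pm)|>\delta_n/\sqrt n,\ \ S_n^*\equiv S_n^{**}\big\}.$$
Let $\alpha$ be rational. Then $\psi$ is lattice valued and $b_+/h$ is irrational, so
$\theta_n\not\to0$. By \eqref{mainD} the difference above is $2rb_+\theta_n/\sqrt n+O(1/n)$. So the
inequality holds for infinitely many $n$. For fixed $n$, none of the finitely many possible values of
$T$ is $0$. Their signs, and hence the estimator and its risk, do not change under a small change of
$\alpha$, while $\cA_n$ is continuous in $\alpha$. Thus each open set $O_N$ contains all rationals of
$(0,1)$. By Baire's theorem, $\bigcap_NO_N$ contains an irrational $\alpha$. \qed

\subsection{Proof of Theorem~\ref{minimax}}
Write $\eta=\eta_{c_0}$, $b_0=\sup\eta$ and $\ve=r/\sqrt n$. Let $\Psi_B$ be the set of scores with
(bmi) and $\sup|\psi|\le B$. For these, $\E X\psi=1$, so $v_0\ge1$ and $b_+-b_-\ge2$. Each derivative of
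$\int\psi(x)^\nu\varphi(x+t)\,dx$ is bounded uniformly on $\Psi_B$. So one small $I$ and one $\ve_1$ serve
for all of $\Psi_B$, and Remark~\ref{rem}(d) applies. Lower bounds for the risk do not need (T). Upper
bounds will be needed only for odd scores that are constant to the right of a fixed point, and for these
(T2) holds uniformly. For odd $\psi$ we write $\cA_n[\psi]$ for the common value of $\cA_n(b_\pm)$.

For $c$ near $c_0$ and $t\in I$, the law of $\eta_c(X-t)$ has a component of fixed weight that is
uniform on its range. Its characteristic function therefore has modulus bounded away from $1$ on
$\omega\ge1/(2B)$. Hence, uniformly for such $c$,
\begin{equation}\label{hub}
R_n(\eta_c)=\cA_n[\eta_c]+O(n^{-3/2}).
\end{equation}

\paragraph{Scores with a large bound}
Let $b=\sup|\psi|$; by symmetry suppose $b=b_+$. As $|L''|\le2b$, we have $L(t)\ge-t-bt^2$. Let
$t=u/\sqrt n>0$ and $b\ge4u/r$. For $n\ge n_0(u,r)$, $T^+(t)$ has mean at least $rb\sqrt n/2$ and
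variance at most $nb^2$. Cantelli's inequality gives $\Pr(T^+(t)>0)\ge r^2/(4+r^2)$. So
$R_n(\psi)\ge u^2r^2/(4+r^2)-o(1)$. Taking $u$ large, we find $B>2b_0$ such that, for large $n$,
$R_n(\psi)\ge R_n(\eta)+1$ for all $\psi\notin\Psi_B$.

\paragraph{No score gains more than $O(1/n)$}
For $\psi\in\Psi_B$ put $d^2=\E(\psi-\eta)^2+r^2(b-b_0)^2$. The first order risk of $(\psi+\eta)/2$ is at
least that of $\eta$. By the parallelogram identity this gives
$$r^2b^2+\E\psi^2\ge r^2b_0^2+\E\eta^2+d^2/2 .$$
The quantities $v_0^2=\E\psi^2$, $l_2=\E(X^2-1)\psi$ and $2v_0^2\tilde v_1=-\E X\psi^2$ differ from those
of $\eta$ by $O(d)$. So does $A_1$, on a side where $|b_\pm|=b$. Also $A_2$ is bounded. By
Cauchy--Schwarz, the characteristic functions of $\psi(X-t)$ and $\eta(X-t)$ differ by at most
$C|\omega|d$, so $h_n\le Cd$. Theorem~\ref{main}(c) and \eqref{hub} now give
\begin{equation}\label{lower}
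R_n(\psi)\ge R_n(\eta)+\frac{d^2}2-\frac{Cd}{\sqrt n}-\frac Cn\ge R_n(\eta)-\frac{a_2}n .
\end{equation}
This is the last inequality of the theorem. The middle one is trivial.

\paragraph{Rounding Huber's score}
Choose $c_n$ with $R_n(\eta_{c_n})\le\inf_cR_n(\eta_c)+n^{-2}$. By the two preceding steps,
$c_n\to c_0$. Fix $\alpha>0$, and take $h$ such that $h\sqrt n\to\alpha$ and $\sup\eta_{c_n}\in h\Z$. Round
$\eta_{c_n}$ to the nearest multiple of $h$.

The rounding error $e$ vanishes outside $[-c_n,c_n]$. Inside, it is a sawtooth whose primitive is
$O(h^2)$ and vanishes at both ends. Hence $\E Xe$, $\E\eta_{c_n}e$ and $\E e^2$ are $O(h^2)$. Dividing the
rounded function by $1+\E Xe$ gives a score $\psi^h$ with (bmi), which is odd apart from its jump points.
We again call its span $h$. Compared with $\eta_{c_n}$, $b$ and $v_0$ change by $O(h^2)$,
$l_2=\tilde v_1=0$ remains true, and $A_2$ changes by $o(1)$. Therefore
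\begin{equation}\label{cost}
\cA_n[\psi^h]\le R_n(\eta_{c_n})+C_*\alpha^2/n+o(n^{-1}),
\end{equation}
where $C_*>0$ does not depend on $\alpha$.

The law of $\psi^h(X-t)$ has a component of fixed weight that is uniform on the $N_h=2b/h+1$ lattice
points of $[-b,b]$. The characteristic function of this component is
$\sin(N_hh\omega/2)/(N_h\sin(h\omega/2))$. On $(0,\pi/h]$ its modulus is at most $\pi/(2b\omega)$, and it
converges locally uniformly to $\sin(b_0\omega)/(b_0\omega)$. Hence
\begin{equation}\label{gap}
|\chi_t(\omega)|\le1-c\qquad(t\in I,\ \omega_0\le\omega\le\pi/h).
\end{equation}
So (Lat) holds for $\psi^h$, with $\theta_n=\mp h/2$.

\paragraph{Breaking ties towards the median}
Let $\psi^\natural$ be $\psi^h+hn^{-2}\sign$, multiplied by the constant required by (bmi). Fix
contamination points $x_i$. Let $T^\circ$ and $W$ be the frozen scores of $\psi^h$ and of $\sign$, and let
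$\bar a$ and $\bar d$ be the means of the $\psi^h(x_i)$ and of the $\sign x_i$. Since $T^\circ\in h\Z$ and
$|W|\le n$, the term $W$ matters only when $T^\circ=0$. Use \eqref{freeze} with the upper convention,
and put $\sigma_t=2H_t-1$. For every M-estimator with score $\psi^\natural$ we get
\begin{equation}\label{split}
n\E\bar S_n^2\le\frac n2\big[M^*(T^\circ)+M^{**}(T^\circ)\big]+\frac h{\sqrt n}\,G_n,\qquad
G_n=\int_{\sqrt nI}u\int\sigma_{u/\sqrt n}\,d\mu_{n,u}\,du,
\end{equation}
where
$$
\mu_{n,u}(\cdot)=\frac{\sqrt n}h\,\Pr\big(T^\circ(u/\sqrt n)=0,\ W(u/\sqrt n)/\sqrt n\in\cdot\,\big).
$$

Inequality \eqref{chord} holds for $M^*$ and $M^{**}$ with the same $\bar\lambda$. In their average, the
terms of $\cL_n$ linear in $\theta_n$ cancel. So the first term of \eqref{split} is at most
$\cA_n[\psi^h]+O(n^{-3/2})$. By \eqref{cond} and \eqref{core} it also equals $r^2\bar a^2+\E\eta^2+o(1)$.

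\paragraph{A local limit for the ties}
Consider a subsequence along which $(\bar a,\bar d)\to(a^*,d^*)$. Let $m_1=\E|X|=2\varphi(0)$. Let
$(Z,Z')$ be normal with mean $(ra^*,rd^*)$ and the nonsingular covariance matrix of $(\eta(X),\sign X)$,
and let $p$ be its density. For fixed $u$ and $t=u/\sqrt n$, the central limit theorem shows that
$(T^\circ(t),W(t))/\sqrt n$ converges in law to $(Z-u,Z'-m_1u)$. Fourier inversion on $h\Z$ gives
$$
\int e^{\im\xi w}\mu_{n,u}(dw)=\frac1{2\pi}\int_{|\zeta|\le\pi\sqrt n/h}
\E e^{\im(\zeta T^\circ(t)+\xi W(t))/\sqrt n}\,d\zeta .
$$
Fix $\xi$. The integrand has modulus at most $(1-\frac12(1-|\tilde\chi|))^n$, where
$$\tilde\chi=\E\exp\big(\im(\zeta\psi^h+\xi\sign)(X-t)/\sqrt n\big).$$
For $|\zeta|\le\omega_0\sqrt n$ this bound is $O(e^{-c\zeta^2})$, by \eqref{cos} below. For larger $|\zeta|$
it is $O(e^{-cn})$, by \eqref{gap}, and the range of integration has length $O(n)$. By dominated
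convergence and L\'evy's theorem, $\mu_{n,u}$ converges weakly to $p(u,w+m_1u)\,dw$. This limit has no atom
at $0$.

To integrate over $u$, condition on $(U_i)$ with $K\le2r\sqrt n$. Apply Lemma~\ref{edge}(b) with $N=8$
and $\theta=\pm h/2$, and subtract. As $\beta_i=O(h)$ for $i\ge1$, we get
$\mu_{n,u}(\R)\le C(1+|u|)^{-4}$ on $\sqrt nI$. Therefore
\begin{equation}\label{Glim}
G_n\to\iint u\,\sign(w)\,p(u,w+m_1u)\,dw\,du=\E[Z\sign\Delta],\qquad\Delta=Z'-m_1Z .
\end{equation}

\paragraph{The sign of the gain}
Suppose $a^*=b_0$. Then $d^*=1$, because $\psi^h(x_i)\le0$ whenever $x_i\le0$. So
$\E\Delta=r(1-m_1b_0)$, which is negative since $1=\E X\eta<b_0m_1$.

The function $\sign-m_1\eta$ is orthogonal to $X$, and it equals $(1-m_1b_0)\sign$ outside $[-c_0,c_0]$.
Also $\eta(x)=(b_0/c_0)[x-(|x|-c_0)_+\sign x]$. By the definition of $c_0$,
$$
\operatorname{Cov}(Z,\Delta)=-\frac{b_0}{c_0}(1-m_1b_0)\E(|X|-c_0)_+=-rb_0\E\Delta .
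$$
With $z_0=\E\Delta/\operatorname{sd}\Delta<0$, regression of $Z$ on $\Delta$ gives
$$
\E[Z\sign\Delta]=rb_0\big[2\Phi(z_0)-1-2z_0\varphi(z_0)\big]
=-2rb_0\int_0^{|z_0|}z^2\varphi(z)\,dz=:-\gamma_0<0 .
$$
By symmetry, $a^*=-b_0$ gives the same value.

Now choose contamination points that attain the supremum of $n\E\bar S_n^2$ up to $n^{-2}$, and pass to
any subsequence along which $(\bar a,\bar d)$ converges. If $|a^*|<b_0$, the right side of \eqref{split}
stays below $\cA_n[\psi^h]$ by a positive constant. If $|a^*|=b_0$, it is at most
$\cA_n[\psi^h]-\gamma_0\alpha/n+o(n^{-1})$, by \eqref{Glim}. With Lemma~\ref{tail} and \eqref{cost},
$$
\limsup_n\ n\big[R_n(\psi^\natural)-\inf_cR_n(\eta_c)\big]\le C_*\alpha^2-\gamma_0\alpha .
$$
This is negative for $\alpha=\gamma_0/(2C_*)$, which proves the first inequality. \qed

\begin{Rem}
The gain does not depend on admitting scores that violate Cram\'er's condition. The score
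$\psi^h+hn^{-2}\sign+hn^{-4}\eta$ satisfies that condition for each fixed $n$. For large $n$ its
M-estimators are also M-estimators for $\psi^\natural$.
\end{Rem}

\section{Auxiliary Results}\label{aux}
\subsection{An Edgeworth expansion without Cram\'er's condition}
Since $\cos x\le1-x^2/3$ for $|x|\le2$, a random variable $Y$ with range at most $2$ and an independent
copy $Y'$ satisfy
\begin{equation}\label{cos}
|\E e^{\im Y}|^2=\E\cos(Y-Y')\le1-\tfrac23\operatorname{Var}Y .
\end{equation}
Let $Z$ be a sum of $m$ i.i.d.\ variables with values in $[b_-,b_+]$, characteristic function $\chi$ and
cumulants $\kappa_\nu$. For $N\ge2$ write formally
$$
\exp\Big(m\sum_{\nu\ge3}\kappa_\nu\frac{z^\nu}{\nu!}\Big)=\sum_{q\ge3l\ge0}e_{l,q}\,m^lz^q,
$$
and let $Q(z)$ be the finite part with $q-2l<N$. Put
$$
s=(a+m\kappa_1)/\sqrt m,\qquad\Gamma(a)=Q(\partial_a)\,\Phi(s/\sqrt{\kappa_2}).
$$

\begin{Lem}\label{edge}
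Let $n/2\le m\le n$ and $\omega_0\le\Omega\le n^N$. Suppose $|\chi(\omega)|^m\le\exp(-\frac14\log^2n)$ for
$\omega_0\le\omega<\Omega$.
\begin{itemize}
\item[(a)] For $H=\I_{(0,\infty)}$ or $H=\I_{[0,\infty)}$, and all $a$,
$$|\E H(Z+a)-\Gamma(a)|\le C\Big(m^{-N/2}+\frac{(1+|s|)^{-4}}{\Omega\sqrt m}\Big).$$
\item[(b)] If $\Omega=\pi/h$, $|\theta|\le h/2$ and $Z+a+\theta\in h(\Z+\frac12)$ a.s., then, with
$\beta_i$ from \eqref{beta},
$$\Big|\Pr(Z+a+\theta>0)-\sum_{i<N}\beta_i\Gamma^{(i)}(a)\Big|\le Cm^{-N/2}.$$
\end{itemize}
Here $C$ depends only on $N$, an upper bound for $|b_\pm|$, and a positive lower bound for $\kappa_2$.
\end{Lem}

\begin{proof}
We may assume $m$ large. Let
$$\hat\Gamma(\omega)=\int e^{-\im\omega a}\,d\Gamma(a)=Q(\im\omega)\,e^{\im m\kappa_1\omega-m\kappa_2\omega^2/2}.$$
For $|\omega|\le m^{-3/8}$ and $\xi=\sqrt m\,\omega$, Taylor expansion of $\log\chi$ and of the exponential
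gives
$$|\chi^m-\hat\Gamma|\le Cm^{-N/2}|\xi|(1+|\xi|)^{3N}e^{-\kappa_2\xi^2/2}.$$
For $m^{-3/8}\le|\omega|\le\omega_0$, \eqref{cos} gives $|\chi|^m\le e^{-cm^{1/4}}$. Beyond $\omega_0$ we use
the hypothesis. Since $\hat\Gamma$ has Gaussian decay,
\begin{equation}\label{four}
\int_{|\omega|\le\Omega}|\chi^m-\hat\Gamma|\,\frac{d\omega}{|\omega|}\le Cm^{-N/2}.
\end{equation}

(a) Let $\mu$ be the law of $-Z$ and $\nu=d\Gamma$. We have to bound $H*(\mu-\nu)(a)$. Let $\mathsf k$ be the
probability density proportional to $(\sin(x/6)/x)^6$, and let $w=(1+|\cdot|)^{-4}*\mathsf k$. Both have
Fourier transforms supported in $[-1,1]$. Moreover $w(x)\asymp(1+|x|)^{-4}$ and $|H-H*\mathsf k|\le Cw$.
With $\mathsf k_\Omega(x)=\Omega\,\mathsf k(\Omega x)$ and $w_\Omega(x)=w(\Omega x)$,
\begin{align*}
|H*(\mu-\nu)|&\le|H*\mathsf k_\Omega*(\mu-\nu)|+C\,w_\Omega*(\mu+|\nu|)\\
&\le|H*\mathsf k_\Omega*(\mu-\nu)|+C|w_\Omega*(\mu-\nu)|+2C\,w_\Omega*|\nu| .
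\end{align*}
By Fourier inversion and \eqref{four}, the first two terms are $O(m^{-N/2})$. The density of $|\nu|$ is at
most $Cm^{-1/2}(1+|s|)^{-4}$. So, with $\lambda=\Omega\sqrt m\ge1$, the third term is at most
$$C\int(1+\lambda|s-s'|)^{-4}(1+|s'|)^{-4}\,ds'.$$
The range $|s'|\ge|s|/2$ contributes at most $C\lambda^{-1}(1+|s|)^{-4}$. The rest contributes at most
$C(1+\lambda|s|)^{-4}\min(1,|s|)$, which obeys the same bound.

(b) For $x\in h(\Z+\frac12)$, integrating the Dirichlet kernel gives
$$\sign x=\frac1\pi\int_{-\pi/h}^{\pi/h}\sin(\omega x)\,\frac{h/2}{\sin(h\omega/2)}\,d\omega .$$
Let $\beta(z)$ be the function in \eqref{beta}. Then
$$
\Pr(Z+a+\theta>0)=\frac12+\frac1{2\pi}\int_{-\pi/h}^{\pi/h}
\operatorname{Im}\big[e^{\im\omega a}\chi(\omega)^m\beta(\im\omega)\big]\frac{d\omega}\omega .
$$
On this range $\beta(\im\omega)$ is bounded, and it differs from its Taylor polynomial of degree $N-1$ by at
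most $C|h\omega|^N$. Replace $\chi^m$ by $\hat\Gamma$, then $\beta$ by that polynomial, then the range by $\R$.
Each step costs $O(m^{-N/2})$. The result is the inversion formula for $\sum_{i<N}\beta_i\Gamma^{(i)}(a)$.
\end{proof}

\subsection{Gaussian smoothing with variable variance}
For $u,v\in C^\infty[x_-,x_+]$ with $v>0$, and $s>0$, put
$$
\cH_su(y)=\int_{x_-}^{x_+}u(x)\,\Phi\Big(\frac{y-x}{\sqrt{s\,v(x)}}\Big)dx,\qquad
\cH_0u(y)=\int_{x_-}^yu(x)\,dx .
$$

\begin{Lem}\label{heat}
For all $q,N\ge0$, uniformly for $0<s\le1$ and for $y$ at distance at least $\delta>0$ from the ends of
$[x_-,x_+]$,
$$
\partial_y^q\cH_su=\sum_{k<N}\frac{(s/2)^k}{k!}\,\partial_y^{\,q+2k}\cH_0(uv^k)+O(s^N).
$$
The constant depends only on $q$, $N$, $\delta$, $x_+-x_-$, $\min v$, and bounds for finitely many
derivatives of $u$ and $v$.
\end{Lem}

\begin{proof}
The heat equation gives $\partial_s\cH_su=\frac12\partial_y^2\cH_s(uv)$. By Taylor's formula in $s$, it
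suffices to show, for every $q$ and every smooth $u$, that $\partial_y^q\cH_su$ is bounded and tends to
$\partial_y^q\cH_0u$ as $s\to0$. For $q=0$ this is dominated convergence.

For $q\ge1$ split $u=u_1+u_2$ smoothly, where $u_1$ vanishes near $x_\pm$ and $u_2$ is supported within
$\delta/2$ of $x_\pm$. The part $u_2$ contributes $O(e^{-c/s})$. For $u_1$, substitute $x=y-\sqrt s\,z$:
$$
\partial_y\cH_su_1(y)=\int\Big[\frac{u_1(x)}{\sqrt{v(x)}}\,\varphi\Big(\frac z{\sqrt{v(x)}}\Big)
\Big]_{x=y-\sqrt s\,z}\,dz .
$$
All $x$-derivatives of the bracket are $O(e^{-cz^2})$. So we may differentiate and let $s\to0$ under the
integral. The limit at $s=0$ is $u_1(y)=u(y)$, together with its derivatives.
\end{proof}

\end{document}
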